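# A short proof of the double sum formula for watermelons with wall interaction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, elementary proof of Krattenthaler's double sum formula for the partition function of $n$ vicious walkers which start on a wall, interact with it through a contact weight, and end at an arbitrary deviation. Row operations reduce the problem to finding a power series with a reflection symmetry and $n-1$ consecutive vanishing coefficients. The inner sum of the formula is the coefficient sequence of such a series. The symmetry follows from the binomial theorem for rising factorials, and the vanishing from a finite difference. No tableau bijection, hypergeometric transformation or computer algebra is needed.

*Key words and phrases.* Vicious walkers, watermelon configurations, non-intersecting lattice paths, wall contacts.

## 1. Introduction

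Vicious walkers, that is, walkers which may never meet, go back to Fisher's work [5] on wetting and melting. In this paper they take up-steps $(1,1)$ and down-steps $(1,-1)$, and they stay weakly above the $x$-axis, the *wall*. A *watermelon* of length $t$ and *deviation* $y$ is a family of $n$ such walks without common points, running from $(0,2i)$ to $(t,y+2i)$ for $i=0,1,\dots,n-1$. A *contact* is a lattice point of a walk that lies on the wall; in particular, the origin is a contact. The quantity of interest is the partition function
$$Z^{(n)}_t(y;\kappa)=\sum_{\mathbf P}\kappa^{c(\mathbf P)},\tag{1.1}$$
where $\mathbf P$ ranges over these watermelons and $c(\mathbf P)$ is the number of contacts.

Owczarek, Essam and Brak [12] studied this function for $y=0$, and Brak and Essam [1] obtained exact results for general $y$. Krattenthaler [8, Theorem 8] then expressed it as a product times a double sum. That formula is the main theorem of [8] and the basis of the asymptotic analysis carried out there.

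The proof in [8] has four stages. First, a modified jeu de taquin shows that watermelons with a given number of contacts are equinumerous with families in which the top walk is shortened. Second, these families are counted by a determinant. Third, the determinant is expanded along a row, and each minor is evaluated by means of [7, Theorem 26]. Fourth, Whipple's transformation for balanced ${}_4F_3$-series turns the resulting sum into the required one. For the first stage there are other arguments: the original one of Brak and Essam [1] manipulates determinants, and a further one is due to Elizalde and Rubey [3]. These do not replace the remaining stages.

Our purpose is to reach the double sum directly (see Theorem 6). We write the entries of the determinant for (1.1) as coefficients of rational functions. The columns then span a space of power series which is described by antisymmetry under $v\mapsto1-v$. Any normalised member of this space with $n-1$ suitably placed zero coefficients determines the partition function (see Proposition 4). Thus only two properties of the claimed answer have to be checked, and each takes a few lines.

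The tools are the Lindström–Gessel–Viennot theorem, Vandermonde's determinant, and two elementary facts. With $(a)_m=a(a+1)\cdots(a+m-1)$ and $(a)_0=1$, these are the binomial theorem for rising factorials (the Chu–Vandermonde identity),
$$(a+b)_q=\sum_{j=0}^q\binom qj(a)_j\,(b)_{q-j},\tag{1.2}$$
and the vanishing of a finite difference,
$$\sum_{k=0}^{n-1}(-1)^k\binom{n-1}kQ(k)=0\qquad\text{for every polynomial $Q$ of degree at most $n-2$.}\tag{1.3}$$

Section 2 treats one walker. Section 3 contains the determinant, its value at $\kappa=1$, and the reduction to a power series. In Section 4 we state and prove the formula.

Throughout, $n\ge1$, $t\ge 1$, $0\le y\le t$ and $t\equiv y \pmod 2$; the trivial remaining cases are discussed after Theorem 6. We put
$$r=\frac{t-y}2,\qquad s=\frac{t+y}2,$$
so that $r\ge0$ and $s\ge1$. The symbol $[v^d]F$ denotes the coefficient of $v^d$ in the formal power series $F$. For integers $m$ we use $\binom am=(a-m+1)_m/m!$ if $m\ge0$, and $\binom am=1/m!=0$ if $m<0$.

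## 2. One walker

A *return* is a down-step that ends on the wall. For integers $a\ge0$ and $d\le a$, consider the walks which start at a fixed point of the wall, never go below it, and consist of $a$ up-steps and $d$ down-steps. Let $B_\kappa(a,d)$ be their generating polynomial, with weight $\kappa$ for each return.

The enumeration of walks by returns is classical; see Engelberg [4] and Mohanty [11], and Brak, Essam and Owczarek [2] for a constant term approach. We need it in the following form.

**Proposition 1.** *For $a\ge0$ and $d\le a$ we have*
$$B_\kappa(a,d)=[v^d]\,\frac{1-2v}{(1-v)^{a+1}(1-\kappa v)}.\tag{2.1}$$

*Proof.* Both sides are $0$ for $d<0$ and $1$ for $d=0$. By considering the last step, we see that the remaining values of the left-hand side are determined by
$$B_\kappa(a,d)-B_\kappa(a,d-1)=B_\kappa(a-1,d)\quad(0<d<a),$$
$$B_\kappa(a,a)-\kappa B_\kappa(a,a-1)=0\quad(a>0).$$
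The right-hand side of (2.1) satisfies the first relation, as one sees by multiplying the series by $1-v$. Multiplication by $1-\kappa v$ shows that it also satisfies the second, because
$$[v^a]\frac{1-2v}{(1-v)^{a+1}}=\binom{2a}a-2\binom{2a-1}{a-1}=0.\qquad\square$$

For $\kappa=1$ we obtain the ballot numbers
$$B_1(a,d)=\binom{a+d+1}{d}-2\binom{a+d}{d-1}=\frac{(a-d+1)\,(a+d)!}{d!\,(a+1)!},\tag{2.2}$$
where the last expression will only be used with $a+d\ge0$.

## 3. Several walkers

We recall the Lindström–Gessel–Viennot theorem [6, 10]. Let $A_0,\dots,A_{m-1}$ and $E_0,\dots,E_{m-1}$ be vertices of an acyclic directed graph with weighted edges. Suppose that every family of $m$ vertex-disjoint paths from the $A$'s to the $E$'s joins $A_i$ to $E_i$ for all $i$. Then the total weight of these families is the determinant whose $(i,j)$-entry is the total weight of the paths from $A_j$ to $E_i$.

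As in [8, Proposition 3], we apply the theorem after extending the walks backwards to the wall.

**Proposition 2.** *For $m\ge1$ we have*
$$Z^{(m)}_t(y;\kappa)=\kappa\det_{0\le i,j\le m-1}\big(B_\kappa(s+i+j,\;r+j-i)\big).\tag{3.1}$$

*Proof.* Take $A_j=(-2j,0)$ and $E_i=(t,y+2i)$. Give weight $\kappa$ to returns and weight $1$ to all other steps. A walk from $A_j$ to $E_i$ has $s+i+j$ up-steps and $r+j-i$ down-steps, which explains the entries.

In a vertex-disjoint family, the walk starting at $A_j$ meets the line $x=0$ at an even height between $0$ and $2j$. These heights are distinct, so by induction on $j$ they equal $2j$. Hence only up-steps occur to the left of this line. To the right of it the walkers keep their order, since their heights have equal parity and never coincide. The disjoint families are therefore exactly the watermelons, extended backwards by up-steps. Every contact of a watermelon other than the origin is the end of a return, and the origin supplies the factor $\kappa$. $\square$

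The case $\kappa=1$ is a known product formula [9, Theorem 6]. For completeness we include the standard reduction to Vandermonde's determinant (cf. [7]). We set $Z^{(0)}_t(y;1)=1$.

**Corollary 3.** *For $m\ge0$ we have*
$$Z^{(m)}_t(y;1)=\prod_{i=0}^{m-1}\frac{(t+2i)!\;i!\;(y+m+i)!}{(s+m+i)!\,(r+i)!\,(y+2i)!}.\tag{3.2}$$

*Proof.* By (2.2), the $(i,j)$-entry in (3.1) at $\kappa=1$ is
$$\frac{(y+2i+1)\,(t+2j)!}{(r+m-1-i)!\,(s+m+i)!}\prod_{p=j+1}^{m-1}(r+p-i)(s+p+1+i).$$
The fraction splits into a row factor and a column factor. Put $x_i=-i(y+i+1)$. Since
$$(r+p-i)(s+p+1+i)=x_i+(r+p)(s+p+1),$$
the product is a monic polynomial in $x_i$ of degree $m-1-j$, with coefficients independent of $i$. The determinant of these products is thus
$$\prod_{0\le h<i\le m-1}(x_h-x_i)=\prod_{0\le h<i\le m-1}(i-h)(y+i+h+1)=\prod_{i=0}^{m-1}\frac{i!\,(y+2i)!}{(y+i)!}.$$
We restore the row and column factors and use
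$$\prod_{i=0}^{m-1}(y+2i)!\,(y+2i+1)!=\prod_{i=0}^{m-1}(y+i)!\,(y+m+i)!$$
to arrive at (3.2). $\square$

We now return to general $\kappa$. Let $\mathcal V$ be the vector space of power series
$$\frac{P(v)}{(1-v)^{s+2n-1}},\qquad P\in\mathbb Q[v],\quad \deg P\le 2n-1,\quad P(1-v)=-P(v).$$
The admissible numerators are the odd polynomials in $1-2v$ of degree at most $2n-1$. Because $(1-2v)^2=1-4v(1-v)$, a basis of $\mathcal V$ is given by
$$f_j(v)=\frac{(1-2v)\,\big(v(1-v)\big)^{n-1-j}}{(1-v)^{s+2n-1}},\qquad j=0,1,\dots,n-1.$$

**Proposition 4.** *Suppose that $G=\sum_{d\ge0}G_dv^d$ belongs to $\mathcal V$ and satisfies*
$$G_0=1,\qquad G_{r+1}=G_{r+2}=\dots=G_{r+n-1}=0.\tag{3.3}$$
*Then*
$$Z^{(n)}_t(y;\kappa)=Z^{(n-1)}_t(y;1)\,\sum_{\ell=0}^{r}G_{r-\ell}\,\kappa^{\ell+1}.\tag{3.4}$$

*Proof.* By (2.1), the $(i,j)$-entry of the determinant (3.1) with $m=n$ is
$$[v^{r+n-1}]\,\frac{v^i(1-v)^{n-1-i}}{1-\kappa v}\,f_j(v).\tag{3.5}$$
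For $i=0,1,\dots,n-2$, in this order, add $1-\kappa$ times row $i+1$ to row $i$. Since $(1-v)+(1-\kappa)v=1-\kappa v$, the entries become
$$[v^{r+n-1}]\,v^i(1-v)^{n-2-i}f_j(v)\quad(i\le n-2),\qquad\qquad [v^r]\,\frac{f_j(v)}{1-\kappa v}\quad(i=n-1).\tag{3.6}$$
The first expression is (3.5) at $\kappa=1$. By Proposition 2, the upper left minor of order $n-1$ is therefore $Z^{(n-1)}_t(y;1)$.

We have $f_{n-1}(0)=1$, and $f_j(0)=0$ for $j<n-1$. Hence $G_0=1$ means that $G-f_{n-1}$ is a linear combination of $f_0,\dots,f_{n-2}$. So we may replace $f_{n-1}$ by $G$ in the last column of (3.6) without changing the determinant.

The polynomials $v^i(1-v)^{n-2-i}$ have degree $n-2$. Thus the first $n-1$ entries of the new column involve only $G_{r+1},\dots,G_{r+n-1}$, and they vanish. Its last entry is $\sum_{\ell=0}^rG_{r-\ell}\kappa^\ell$. Expansion along this column gives (3.4). $\square$

*Remark.* That the contacts can be accounted for in a single row is due to Brak and Essam [1]. Indeed, the coefficient of $\kappa^\ell$ in the determinant of (3.6) is the determinant [8, (6.1)]. Our argument departs from the earlier ones by working with the space $\mathcal V$ instead of expanding along that row.

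## 4. The partition function for arbitrary deviation

It remains to exhibit a series $G$ as in Proposition 4. We build it from the following elements of $\mathcal V$.

**Lemma 5.** *For $0\le k\le n-1$, the space $\mathcal V$ contains the series*
$$g_k(v)=\sum_{d\ge k}\frac{(s)_d\,(s-d+2k)_{2n-2k-1}}{(d-k)!}\,v^d.\tag{4.1}$$

*Proof.* Put $\sigma=s+k$, $q=2n-2k-1$ and $d=k+e$. Then
$$g_k(v)=(s)_k\,v^k\sum_{e\ge0}(\sigma-e)_q\,\frac{(\sigma)_e}{e!}\,v^e.$$
Expand $(\sigma-e)_q$ by (1.2), with $a=-e$ and $b=\sigma$. Differentiating the binomial series for $(1-v)^{-\sigma}$ a total of $j$ times gives
$$\sum_{e\ge0}(-e)_j\frac{(\sigma)_e}{e!}v^e=(\sigma)_j\,(-v)^j(1-v)^{-\sigma-j}.$$
As $s+2n-1=\sigma+k+q$, it follows that
$$(1-v)^{s+2n-1}g_k(v)=(s)_k\,\big(v(1-v)\big)^k\sum_{j=0}^q\binom qj(\sigma)_j(\sigma)_{q-j}\,(-v)^j(1-v)^{q-j}.$$
This is a polynomial of degree at most $2k+q=2n-1$. Replacing $v$ by $1-v$ and $j$ by $q-j$ multiplies it by $(-1)^q=-1$. $\square$

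**Theorem 6** (Krattenthaler [8, Theorem 8]). *With $r=(t-y)/2$ and $s=(t+y)/2$, the partition function $Z^{(n)}_t(y;\kappa)$ equals*
$$\begin{aligned}
&\frac{(s-1)!}{(s+2n-2)!}\prod_{i=0}^{n-2}\frac{(t+2i)!\;i!\;(y+n+i-1)!}{(s+n+i-1)!\,(r+i)!\,(y+2i)!}\\
&\quad\times\sum_{\ell=0}^{r}\sum_{k=0}^{n-1}(-1)^k\binom{n-1}k\binom{y+2k-2}{2k}\binom{t-\ell-1}{r-\ell-k}\\
&\qquad\qquad\qquad\cdot\binom{y+\ell+2n-2}{2n-2k-1}\frac{(s)_k\,(2n-2k-1)!\,(2k)!}{(r+n-k)_k}\,\kappa^{\ell+1}.
\end{aligned}\tag{4.2}$$

*Remark.* Our standing assumptions exclude only two trivial cases. If $y>t$, there are no watermelons and the sum is empty. If $t=y=0$, the partition function is $\kappa$. In (4.2) only the term $\ell=k=0$ then remains, and it contains the indeterminate product $(s-1)!\,(s)_{2n-1}$ at $s=0$. Reading this product as $(s+2n-2)!$, we again obtain $\kappa$.

*Proof of Theorem 6.* Define
$$G(v)=\frac1{(s)_{2n-1}}\sum_{k=0}^{n-1}(-1)^k\binom{n-1}k\frac{(y-1)_{2k}}{(r+n-k)_k}\,g_k(v).\tag{4.3}$$
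By Lemma 5, $G$ lies in $\mathcal V$. Only $g_0$ has a constant term, namely $(s)_{2n-1}$, so $G_0=1$.

Next let $1\le h\le n-1$. By (4.1),
$$G_{r+h}=\frac{(s)_{r+h}}{(s)_{2n-1}}\sum_{k=0}^{n-1}(-1)^k\binom{n-1}k\frac{(y-1)_{2k}\,(y-h+2k)_{2n-2k-1}}{(r+n-k)_k\,(r+h-k)!}.\tag{4.4}$$
For $0\le k\le n-1$ we have
$$(y-1)_{2k}\,(y-h+2k)_{2n-2k-1}=(y-1)_{2n-h}\,(y-h+2k)_{h-1},$$
$$\frac1{(r+n-k)_k\,(r+h-k)!}=\frac{(r+h-k+1)_{n-1-h}}{(r+n-1)!}.$$
The first is an identity of polynomials in $y$, since for large $y$ both sides equal
$$\frac{(y+2k-2)!\,(y+2n-h-2)!}{(y-2)!\,(y+2k-h-1)!}.$$
The second is immediate if $k\le r+h$, and both sides vanish if $k>r+h$. Consequently, the last fraction in (4.4) is a polynomial in $k$ of degree at most $(h-1)+(n-1-h)=n-2$. By (1.3), $G_{r+h}=0$.

Thus Proposition 4 applies, and it only remains to compare (3.4) with (4.2). By Corollary 3, the product over $i$ in (4.2) is $Z^{(n-1)}_t(y;1)$. The factor in front of it is $1/(s)_{2n-1}$. Finally, with $d=r-\ell$,
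$$\binom{y+2k-2}{2k}(2k)!=(y-1)_{2k},\qquad \binom{t-\ell-1}{r-\ell-k}(s)_k=\frac{(s)_d}{(d-k)!},$$
$$\binom{y+\ell+2n-2}{2n-2k-1}(2n-2k-1)!=(s-d+2k)_{2n-2k-1}.$$
By (4.1) and (4.3), the coefficient of $\kappa^{\ell+1}$ in (4.2) is therefore $Z^{(n-1)}_t(y;1)\,G_{r-\ell}$, as required. $\square$
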